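# A sharp threshold for the stabilizing horizon in NMPC: Unstable zeros, small weights and state constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the prediction horizon that nonlinear model predictive control (NMPC) without terminal constraints needs when an output penalty is regularized with a small weight $r$. For non-minimum-phase systems, the horizons certified by cost controllability and detectability grow at least like $1/r$. Under a hyperbolicity condition on the zero dynamics, we show that the true value is $\log(1/r)/(2\log\zeta)$ up to an additive constant. Here $\zeta$ is the modulus of the slowest unstable zero, and multiple zeros add an explicit correction. Above this threshold, the closed loop is exponentially stable and nearly optimal on any prescribed sublevel set of the optimal cost. Between a fixed constant and the threshold, the origin is unstable. The result covers unstable nonlinear dynamics, nonconvex state and input constraints, and a terminal weight. We also give two computable horizon bounds: a logarithmic one based on an indefinite storage function, and one of square-root order for convex problems.

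## I. Introduction

*Motivation.* NMPC is often run without terminal constraints, with a cost that penalizes a few outputs and only lightly regularizes the other variables. Stability then depends on the prediction horizon $N$, and the basic question is how large $N$ must be. The available answers are sufficient conditions, and they can be enormous. In the mass-spring-damper example of [1], with regularization weights $10^{-4}$ and $10^{-5}$, the certified horizons are far above $10^5$. Such bounds do not tell us whether small weights really require long horizons, or which property of the plant decides this.

*Related work.* Horizon bounds based on cost controllability were developed in [2]–[5], and state constraints were included in [6]. Semidefinite costs were treated through cost detectability in [2], [7]. Köhler, Zeilinger and Grüne [1] sharpened this analysis by linear programming. With a controllability constant $\gamma$ and a detectability constant $\epsilon_{\rm o}$, their horizon is of order $(\gamma/\epsilon_{\rm o})\log(\gamma/\epsilon_{\rm o})$. They leave the extension to state constraints and local controllability open [1, Remark 1].

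For minimum-phase systems, the horizon can stay bounded as the input weight $r$ vanishes [7], [8]. For non-minimum-phase systems, Westenbroek et al. [8] proved, in continuous time, that it must diverge. In this case $\gamma/\epsilon_{\rm o}$ is of order $1/r$ at best, as Section V-A verifies on an example. For unconstrained linear-quadratic (LQ) problems, classical results on cheap control and Riccati convergence [9], [10] suggest a much slower growth. To our knowledge, no corresponding result is known for constrained nonlinear systems. A general exact test cannot be expected, since global stability of constrained linear MPC is already undecidable [11].

Our proofs use several existing ideas. The Lyapunov function "value function plus storage" and its candidate trajectories come from [2], [1], and the treatment of sublevel sets from [6]. Indefinite storage functions appear as *pre-dissipativity* in [12], [13]. Exponential turnpike estimates are studied in [14], and noncausal inverses of non-minimum-phase systems in [15].

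*Contribution.* The main result, Theorem 1, locates the stabilizing horizon of a constrained nonlinear problem up to an additive constant. If the slowest unstable zeros are simple, it reads

$$N^*=\frac{\log(1/\max\{r,\omega\})}{2\log\zeta}+O(1),$$

where $\omega$ is the terminal weight. This is exponentially smaller than the earlier bounds, and it comes with a matching instability result. The key step is that the two-sided decay estimate of the linearization holds, with the same decay rates, for *all* constrained nonlinear trajectories.

Theorem 2 gives an explicit horizon that is logarithmic in $1/\epsilon_{\rm o}$. Theorem 3 needs no hyperbolicity and reduces the order from $1/\epsilon_{\rm o}$ to $1/\sqrt{\epsilon_{\rm o}}$ for convex problems. Three scalar examples with identical constants $\gamma,\epsilon_{\rm o}$ show that the orders $\log(1/r)$, $r^{-1/2}$ and $r^{-1}$ all occur, the last two up to a logarithmic factor.

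*Outline.* The NMPC scheme is defined in Section II. The threshold is stated in Section III and the explicit bounds in Section IV. Examples follow in Section V and conclusions in Section VI. Proofs are in the Appendix.

*Notation.* We write $\mathbb I$ for the integers, $\mathbb I_{[a,b]}=\mathbb I\cap[a,b]$, and $\|\cdot\|$ for the Euclidean norm. Logarithms are natural. A state-input pair is denoted by $w=(x,u)$.

## II. Problem formulation

Consider the constrained system

$$x(t+1)=f(x(t),u(t)),\qquad (x(t),u(t))\in\mathbb Z\subseteq\mathbb R^n\times\mathbb R^m. \tag{1}$$

A *trajectory* of length $N$ from $x$ is a sequence $w_0,\dots,w_{N-1}\in\mathbb Z$ with $x_0=x$ and $x_{k+1}=f(w_k)$. Thus trajectories satisfy the constraints by definition, and $x_N$ is free. For a stage cost $\ell\ge0$ and a terminal cost $V_{\rm f}\ge0$, let

$$V_N(x)=\inf\ \sum_{k=0}^{N-1}\ell(w_k)+V_{\rm f}(x_N), \tag{2}$$

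where the infimum is over all such trajectories and $\inf\emptyset=\infty$. The infinite-horizon value $V_\infty$ has no terminal term. We assume that finite infima are attained, which is automatic in Section III.

The feedback $\mu(x)$ is the first input of a minimizer of (2). All results hold for every choice of minimizer. The closed-loop state is $x(t)$, and its accumulated stage cost is $\mathcal J^\mu_\infty(x(0))$.

## III. A sharp threshold for quadratic output costs

### A. Setup

In this section,

$$\ell(w)=\|h(w)\|^2+r\|g(w)\|^2,\qquad V_{\rm f}(x)=\omega\|x\|^2, \tag{3}$$

with $r,\omega\in[0,1]$ and $s:=\max\{r,\omega\}>0$. The function $h$ is the primary output and $g$ is the regularization. Fixed weighting matrices can be absorbed into them.

**Assumption 1** (Regularity and stabilizability). The set $\mathbb Z$ is compact and contains the origin in its interior. The maps $f,h,g$ are continuous on $\mathbb Z$, vanish at the origin and are twice differentiable there. The Jacobians of $f$ and $h$ at the origin are $[A\ B]$ and $[C\ D]$, and $(A,B)$ is stabilizable.

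**Assumption 2** (Local detectability of the regularized cost). There are $\rho_W,c_W>0$ and a function $W$ with $\|x\|^2/c_W\le W(x)\le c_W\|x\|^2$ on $\mathbb R^n$ such that

$$W(f(w))-W(x)\le\|h(w)\|^2+\|g(w)\|^2\qquad\text{for all }w\in\mathbb Z\text{ with }\|x\|\le\rho_W. \tag{4}$$

This holds if $g(w)=u$ and $(A,C)$ is detectable. Indeed, one can take a small multiple of a quadratic input-output-to-state Lyapunov function of the linearization, because the remainders are $O(\|x\|^3+\|u\|^2)$ on $\mathbb Z$.

**Assumption 3** (Hyperbolic zero dynamics).

a) For all $z\in\mathbb C$ with $|z|=1$, the following matrix has full column rank:

$$\Sigma(z)=\begin{bmatrix}zI-A&-B\\ C&D\end{bmatrix}. \tag{5}$$

b) The only sequence $(w_k)_{k\in\mathbb I}$ in $\mathbb Z$ with $x_{k+1}=f(w_k)$ and $h(w_k)=0$ for all $k\in\mathbb I$ is the zero sequence.

Condition a) says that the linearization is left invertible and has no invariant zero on the unit circle. Condition b) says that every nonzero motion with zero output leaves the constraints in forward or backward time. For linear $f$ and $h$, b) follows from a). Neither condition requires stable zero dynamics or a normal form.

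Let $d(z)$ be the last invariant polynomial in the Smith form of $\Sigma$. Its roots are the invariant zeros. Let $\zeta$ be the smallest modulus of a root outside the unit circle, and let $\nu$ be the largest multiplicity in $d$ of a root of that modulus. If there is no such root, choose any $\zeta>1$ and $\nu=1$. The threshold is

$$L(s)=\frac{\log(1/s)+2(\nu-1)\log\log(e/s)}{2\log\zeta}. \tag{6}$$

### B. A global dichotomy estimate

Choose $\lambda\in(0,1)$ larger than the moduli of all zeros inside the unit circle, and put

$$G(j)=(1+j)^{\nu-1}\zeta^{-j}\quad(j\ge0),\qquad G(j)=\lambda^{|j|}\quad(j<0). \tag{7}$$

**Proposition 1.** *Let Assumptions 1 and 3 hold. There is a constant $c$ such that every trajectory, of any length $N$, satisfies*

$$\|w_k\|\le c\Big[\lambda^k\|x_0\|+\sum_{l=0}^{N-1}G(l-k)\|h(w_l)\|+G(N-k)\|x_N\|\Big] \tag{8}$$

*for $k\in\mathbb I_{[0,N-1]}$. Moreover, there are $\epsilon_{\rm s}>0$ and $S:\mathbb R^n\to\mathbb R$ with*

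$$|S(x)|\le\|x\|^2,\qquad S(f(w))-S(x)\le\|h(w)\|^2-\epsilon_{\rm s}\|x\|^2\quad\text{for all }w\in\mathbb Z. \tag{9}$$

See Appendix B for the proof. A detectability estimate bounds the state by the initial state and past outputs. With unstable zeros it must draw on the regularization, which costs a factor $1/r$. Estimate (8) also uses the future, and it does not involve $r$. The regularization is then needed only to bound $x_N$, whose influence decays exponentially backward in time.

### C. Stability, performance and instability

**Theorem 1.** *Let Assumptions 1–3 hold and fix $\bar V>0$. There is a constant $c\ge1$, independent of $r$, $\omega$ and $N$, with the following properties.*

*a) Suppose $N\ge L(s)+c$. For every $x(0)$ with $V_\infty(x(0))\le\bar V$, the NMPC problem is feasible at all times, and*

$$\|x(t)\|\le c\,e^{-t/c}\|x(0)\|, \tag{10}$$

$$\mathcal J_\infty^\mu(x(0))\le V_\infty(x(0))+c\,e^{-(N-L(s))/c}\|x(0)\|^2. \tag{11}$$

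*b) Suppose the linearization has a zero outside the unit circle and $c\le N\le L(s)-c$. Then the origin is an unstable equilibrium of the closed loop.*

See Appendix C for the proof. Let $N^*$ be the smallest horizon from which on all horizons are stabilizing on $\{V_\infty\le\bar V\}$. If there is an unstable zero, the theorem gives $N^*=L(s)+O(1)$. The transition from instability to near-optimal control takes place in a window whose width does not grow as the weights vanish.

As $\bar V$ increases, these sublevel sets exhaust all states that can be steered to the origin within the constraints. The size of the region, the constraints and the nonlinear terms affect only the constant $c$.

*Remark 1 (Small state weight).* The choice $h(w)=u$, $g(w)=x$ gives the positive definite cost $\|u\|^2+r\|x\|^2$, and Assumption 2 holds with a small multiple of $\|x\|^2$. The zeros are now the eigenvalues of $A$. Thus Theorem 1 also determines the horizon in the classical setting of [3]–[6], in terms of the slowest unstable pole.

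*Remark 2 (Terminal weight).* Any fixed $\omega>0$ gives a horizon that works for all $r\in[0,1]$, including $r=0$. This agrees with [13], where a terminal cost dominating the negative of a storage function is shown to be stabilizing. Theorem 1 adds that the exact price of a small $\omega$ is logarithmic.

*Remark 3 (Scope).* Assumption 3a requires at least as many primary outputs as inputs. The constant $c$ comes from a compactness argument and is not explicit. Without unstable zeros, part a) holds for every $\zeta>1$, so that $N^*=o(\log(1/s))$.

## IV. Explicit horizon bounds

### A. Cost controllability and two notions of detectability

We return to general costs and work in the global setting of [1]. Let $X$ be a set with $\mathbb Z\subseteq X\times\mathbb R^m$ and $f(\mathbb Z)\subseteq X$, and let $\sigma:X\to\mathbb R_{\ge0}$ be a state measure. Compactness and smoothness are not required.

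**Assumption 4** (Cost controllability and detectability [1], [2]). There are $\gamma,\epsilon_{\rm o}>0$, $\gamma_{\rm o}\ge0$ and a function $W$ such that, for all $x\in X$, $k\ge1$ and $w\in\mathbb Z$,

$$V_k(x)\le\gamma\sigma(x), \tag{12}$$

$$0\le W(x)\le\gamma_{\rm o}\sigma(x),\qquad W(f(w))-W(x)\le\ell(w)-\epsilon_{\rm o}\sigma(x). \tag{13}$$

**Assumption 5** (Two-sided cost detectability). There are $\gamma_{\rm s},\epsilon_{\rm s}>0$ and a function $S$ such that, for all $x\in X$ and $w\in\mathbb Z$,

$$|S(x)|\le\gamma_{\rm s}\sigma(x),\qquad S(f(w))-S(x)\le\ell(w)-\epsilon_{\rm s}\sigma(x). \tag{14}$$

Condition (14) is (13) without the sign restriction. For linear systems and quadratic functions, it follows from the same linear matrix inequality with the positivity constraint removed. By Proposition 1, its constants can stay fixed while $\epsilon_{\rm o}$ tends to zero. Define

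$$\kappa_{\rm o}=\frac{\gamma+\gamma_{\rm o}}{\epsilon_{\rm o}},\qquad\kappa_{\rm s}=\frac{\gamma+\gamma_{\rm s}}{\epsilon_{\rm s}},\qquad\beta=1+\frac{\epsilon_{\rm s}}{\gamma_{\rm s}}.$$

After decreasing $\epsilon_{\rm o}$ and $\epsilon_{\rm s}$ if necessary, we have $\kappa_{\rm o},\kappa_{\rm s}\ge1$.

### B. Nonlinear problems

**Theorem 2.** *Let Assumptions 4 and 5 hold. For $N\ge3$, put*

$$\delta_N=\min_{k\in\mathbb I_{[1,N-2]}}\Big[\kappa_{\rm s}(1-1/\kappa_{\rm s})^k+\frac{\gamma_{\rm s}}{\epsilon_{\rm s}}\,\kappa_{\rm o}\,\beta^{-(N-2-k)}\Big]. \tag{15}$$

*If $\kappa_{\rm s}\delta_N<1$, then there are $c,\vartheta>0$ with $\sigma(x(t))\le c\,e^{-\vartheta t}\sigma(x(0))$ for all $x(0)\in X$, and*

$$\Big(1-\frac{\gamma\delta_N}{\epsilon_{\rm s}}\Big)\big(\mathcal J^\mu_\infty+S\big)\le V_N+S\quad\text{on }X. \tag{16}$$

*In particular, $\kappa_{\rm s}\delta_N\le1/2$ whenever*

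$$N\ge3+2\kappa_{\rm s}\log(2\kappa_{\rm s})+\frac{\log(4\kappa_{\rm s}^2\kappa_{\rm o})}{\log\beta}. \tag{17}$$

See Appendix D for the proof. The bounds of [1] are of order $\kappa_{\rm o}\log\kappa_{\rm o}$, and the choice $S=W$ recovers that order. With a better $S$, the large constant $\kappa_{\rm o}$ appears only inside a logarithm.

### C. Convex problems

If zeros lie on or near the unit circle, a good function $S$ need not exist. Convexity still gives a quadratic improvement.

**Theorem 3.** *Let $f$ be linear, $\mathbb Z$ convex, $\ell(w)=\|Hw\|^2$ and $V_{\rm f}=0$, and let (13) hold. Suppose there are $C_\ell>0$ and $\rho_\ell\in[0,1)$ such that from every $x\in X$ there is an infinite trajectory with $\ell(w_k)\le C_\ell\rho_\ell^k\sigma(x)$. Put*

$$\gamma=\frac{C_\ell}{1-\rho_\ell},\qquad\tau=\frac{\sqrt{C_\ell/\epsilon_{\rm o}}}{1-\sqrt{\rho_\ell}}+\frac{\gamma_{\rm o}}{\epsilon_{\rm o}}. \tag{18}$$

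*If $N>1+\tau\log(2\kappa_{\rm o}^2)$, then the decay estimate of Theorem 2 and (16) hold with $S=W$, $\epsilon_{\rm s}=\epsilon_{\rm o}$ and $\delta_N=2\kappa_{\rm o}e^{-(N-1)/\tau}$.*

See Appendix D for the proof. When $W$ is a fixed function scaled by a small weight $r$, the ratio $\gamma_{\rm o}/\epsilon_{\rm o}$ does not depend on $r$. The horizon is then $O(r^{-1/2}\log(1/r))$. The gain comes from comparing the optimal trajectory with convex combinations of candidates. A similar square root governs the decay of inverses of positive definite band matrices [16].

## V. Examples

### A. A scalar system in three regimes

Let $f(x,u)=u$, $\mathbb Z=[-1,1]^2$, $V_{\rm f}=0$ and $\ell=(u-\phi(x))^2+ru^2$ with $r\in(0,1]$. For each $\phi$ in the table, Assumption 4 holds with the same data: $\sigma=x^2$, $\gamma=4$ (use $u\equiv0$), $W=rx^2$ and $\gamma_{\rm o}=\epsilon_{\rm o}=r$.

| $\phi(x)$ | Necessary horizon | Sufficient horizon |
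|---|---|---|
| $2x$ | $\log_4(1/r)-O(1)$ | $\log_4(1/r)+O(1)$, by Theorem 1 |
| $(1+\sqrt r)x$ | $1/(4\sqrt r)$ | $O(r^{-1/2}\log(1/r))$, by Theorem 3 |
| $\max\{-1,\min\{1,2x\}\}$ | $1/(4r)$ | $O(r^{-1}\log(1/r))$, by [1] |

For $\phi(x)=ax$, the closed loop near the origin is $x^+=ax/(1+r+P_{N-1})$, where

$$P_0=0,\qquad P_{k+1}=\frac{a^2(r+P_k)}{1+r+P_k}.$$

*Hyperbolic zero.* Let $a=2$ and $r=10^{-5}$, so that $L\approx8.3$. Since $P_8\approx0.68$ and $P_9\approx1.61$, the origin is unstable for $N\le9$ and locally stable for $N\ge10$. Condition (14) holds with $S=-x^2$ and $\gamma_{\rm s}=\epsilon_{\rm s}=1$. Taking $k=16$ in (15) certifies stability on all of $[-1,1]$ for $N\ge41$.

For comparison, the closed-form horizon in [1, Theorem 3] exceeds $8\cdot10^5$ for every choice of $\sigma$ and $W$ allowed there. Indeed, the identity $(u-2x)^2=3x^2-3u^2+(2u-x)^2$ gives $\gamma\sigma(x)\ge V_\infty(x)\ge3x^2$. Summing (13) along $x_k=2^k$, $k\le-1$, gives $\epsilon_{\rm o}\sum\sigma(x_k)\le4r\sum x_k^2$. Hence $\gamma/\epsilon_{\rm o}\ge3/(4r)$, and that horizon is at least $(\gamma/\epsilon_{\rm o})\log(\gamma/\epsilon_{\rm o})$.

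*Zero near the unit circle.* Let $a=1+\sqrt r$ and $N\le1/(4\sqrt r)$. Then

$$r+P_{N-1}\le rNa^{2N}\le\tfrac14e^{1/2}\sqrt r<a-1,$$

so the origin is unstable. Thus the dependence on $\epsilon_{\rm o}$ in Theorem 3 is sharp up to the logarithm.

*A second zero-output equilibrium.* The saturated $\phi$ has the same linearization as $2x$, but $w\equiv(1,1)$ violates Assumption 3b. From $x\in[1/2,1]$, the input $u\equiv1$ costs $rN$. If $rN\le1/4$, optimality forces $(\mu(x)-1)^2\le1/4$, and the closed loop never leaves $[1/2,1]$. Hence Assumption 3b cannot be dropped from Theorem 1, and convexity cannot be dropped from Theorem 3.

### B. Four-tank system

The nonlinear example in [1] is

$$\begin{aligned}\dot x_1&=-c_1\sqrt{x_1}+c_{12}\sqrt{x_2}+c_{1,\rm u}u_1,&\dot x_2&=-c_2\sqrt{x_2}+c_{2,\rm u}u_2,\\ \dot x_3&=-c_3\sqrt{x_3}+c_{34}\sqrt{x_4}+c_{3,\rm u}u_2,&\dot x_4&=-c_4\sqrt{x_4}+c_{4,\rm u}u_1,\end{aligned}$$

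with positive coefficients. Let $h$ be the deviation of $(x_1,x_3)$ from a steady state $x^{\rm s}$, and let $g$ be the input deviation. We use the Euler discretization with a small step $T_{\rm s}$. The constraint set may be any compact neighbourhood of the steady-state pair on which all levels are positive.

Put $\xi_i=\sqrt{x_i}-\sqrt{x_i^{\rm s}}$, $a_1=c_{2,\rm u}c_{34}/c_{3,\rm u}$ and $a_2=c_{4,\rm u}c_{12}/c_{1,\rm u}$. The zero dynamics are

$$\dot x_2=-c_2\xi_2-a_1\xi_4,\qquad\dot x_4=-a_2\xi_2-c_4\xi_4.$$

In the non-minimum-phase case $a_1a_2>c_2c_4$, their only equilibrium is a saddle, with one eigenvalue $\lambda_+>0$. The function $\Phi=\frac12a_2c_2\xi_2^2+a_1a_2\xi_2\xi_4+\frac12a_1c_4\xi_4^2$ satisfies

$$\dot\Phi=-\frac{a_2\dot x_2^2}{2\sqrt{x_2}}-\frac{a_1\dot x_4^2}{2\sqrt{x_4}}.$$

For small $T_{\rm s}$, each Euler step therefore decreases $\Phi$ by at least a fixed multiple of $\xi_2^2+\xi_4^2$. A sequence as in Assumption 3b must tend to the equilibrium in both time directions. Then $\Phi$ is constant along it, so the sequence is trivial.

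Assumption 3a holds because the zeros are those of the discretized saddle. Assumptions 1 and 2 hold because $A$ is Schur stable. Without a terminal cost, Theorem 1 yields

$$N^*=\frac{\log(1/r)}{2\log(1+T_{\rm s}\lambda_+)}+O(1).$$

## VI. Conclusion

Under hyperbolic zero dynamics, the stabilizing horizon of constrained NMPC is fixed, up to an additive constant, by the slowest unstable zero and the logarithm of the regularization weight. Polynomially long horizons can be necessary when this hypothesis fails, and convexity then reduces the worst case to square-root order. Systems with more inputs than primary outputs, and the logarithmic gap in the convex case, remain open.

## Appendix

### A. A closed-loop lemma

**Lemma 1.** *Let (14) hold, with $\gamma_{\rm s}=0$ allowed, and put $Y_N=V_N+S$. Let $\gamma,\delta\ge0$ satisfy $(\gamma+\gamma_{\rm s})\delta<\epsilon_{\rm s}$. Call $x$ regular if $V_N(x)\le\gamma\sigma(x)$ and the optimal trajectory from $x$ has an index $k\in\mathbb I_{[1,N]}$ with*

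$$\sigma(x_k)\le\delta\sigma(x),\qquad V_{N-k+1}(x_k)\le\gamma\sigma(x_k).$$

*At a regular $x$, with $x^+=f(x,\mu(x))$,*

$$(\epsilon_{\rm s}-\gamma_{\rm s}\delta)\sigma(x)\le Y_N(x)\le(\gamma+\gamma_{\rm s})\sigma(x), \tag{19a}$$

$$V_N(x^+)\le V_N(x)-\ell(x,\mu(x))+\gamma\delta\sigma(x), \tag{19b}$$

$$Y_N(x^+)\le Y_N(x)-(\epsilon_{\rm s}-\gamma\delta)\sigma(x). \tag{19c}$$

*If all closed-loop states are regular, then $\sigma(x(t))$ decays exponentially, with constants depending only on $\gamma,\gamma_{\rm s},\epsilon_{\rm s},\delta$, and (16) holds at $x(0)$ with $\delta_N=\delta$.*

*Proof.* Summing (14) over the first $k$ steps gives $S(x_k)-S(x)\le V_N(x)-\epsilon_{\rm s}\sigma(x)$. Since $S(x_k)\ge-\gamma_{\rm s}\delta\sigma(x)$, the lower bound in (19a) follows. The upper bound is immediate.

From $x^+$, follow $w_1,\dots,w_{k-1}$ and then an optimal trajectory of length $N-k+1$ from $x_k$. This proves (19b), and adding (14) gives (19c).

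Exponential decay follows from (19a) and (19c). They also give $\sum_t\sigma(x(t))\le Y_N(x(0))/(\epsilon_{\rm s}-\gamma\delta)$. Inserting this into the sum of (19b) proves (16). ∎

In Appendices B and C, $c$ denotes positive constants that may change from line to line. They never depend on $r$, $\omega$, $N$ or the trajectory.

### B. Proof of Proposition 1

**Part I: A left inverse.** Write the Smith form as

$$\Sigma=U_1\begin{bmatrix}\operatorname{diag}(d_1,\dots,d_{n+m})\\0\end{bmatrix}U_2,$$

where $U_1,U_2$ are unimodular polynomial matrices and each $d_i$ divides $d=d_{n+m}$. Then $\Lambda=U_2^{-1}[\operatorname{diag}(1/d_i)\ \ 0]\,U_1^{-1}$ satisfies $\Lambda\Sigma=I$, and $d\Lambda$ is polynomial. By partial fractions, the Laurent series $\Lambda(z)=\sum_{j\in\mathbb I}\Lambda_jz^j$ on the unit circle satisfies $\|\Lambda_j\|\le cG(j)$.

For a finitely supported sequence $w$, put $(\Sigma w)_k=(x_{k+1}-Ax_k-Bu_k,\ Cx_k+Du_k)$. Taking $z$-transforms gives

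$$w_k=\sum_j\Lambda_j(\Sigma w)_{k+j}.$$

For nonnegative sequences, write $(G\star a)_k=\sum_jG(j)a_{k+j}$. Then $G_1\star(G_2\star a)=(G_1*G_2)\star a$, where $*$ is convolution. Directly from (7), for $i\ge0$ and all $j$,

$$G(j-i)\le\zeta^iG(j),\qquad G(j+i)\le(1+i)^{\nu-1}\lambda^{-i}G(j). \tag{20}$$

**Part II: Large states force large residuals.** For any sequence $w$ with values in $\mathbb Z$, define

$$e_k=(x_{k+1}-f(w_k),\ h(w_k)),\qquad a_k=\|w_k\|,\qquad b_k=\|e_k\|.$$

The sequences $a$ and $b$ are uniformly bounded. Assumption 1 gives $\|(\Sigma w)_k-e_k\|\le ca_k^2$. For finitely supported $w$, Part I therefore yields

$$a\le c_0\,G\star(b+a^2), \tag{21}$$

with a fixed constant $c_0$.

We claim that for every $\rho>0$ there is an integer $T\ge1$ such that $a_k>\rho$ implies $\sum_{|i|\le T}b_{k+i}\ge1/T$. Otherwise, after shifting, for each $T$ there is a sequence with $a_0>\rho$ and $\sum_{|i|\le T}b_i<1/T$. A subsequence converges pointwise. Its limit has $e\equiv0$ and $a_0\ge\rho$, contrary to Assumption 3b.

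Consequently $a_k^2\le\rho a_k+c_\rho\sum_{|i|\le T}b_{k+i}$ for all $k$. With (20) and (21), this gives

$$a\le c'_\rho\,G\star b+c_0\rho\,G\star a. \tag{22}$$

**Part III: A slower rate.** Let $\tilde G(j)=\min\{\zeta^{-3j/4},\lambda^{-3j/4}\}$, so that $G\le c\tilde G$. The series $\sum_iG(i)\vartheta^i$ converges for $\vartheta\in\{\lambda^{3/4},1,\zeta^{3/4}\}$. Let $c_1$ be the largest of these three sums. Bounding $\tilde G$ by each of its two exponentials shows that $G*\tilde G\le c_1\tilde G$.

Fix $\rho=1/(2c_0c_1)$ and iterate (22). The remainder tends to zero because $a$ is bounded and $c_0\rho\sum_iG(i)\le1/2$. The other terms form a geometric series. Hence $a\le c\,\tilde G\star b$.

**Part IV: The exact rate.** By the Cauchy–Schwarz inequality and the boundedness of $b$,

$$a^2\le c\Big(\sum_j\tilde G(j)^{1/2}\Big)\,\tilde G^{3/2}\star b^2\le c\,\tilde G^{3/2}\star b.$$

By (20),

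$$(G*\tilde G^{3/2})(j)\le G(j)\Big[\sum_{i\ge0}\zeta^{-i/8}+\sum_{i\ge1}(1+i)^{\nu-1}\lambda^{i/8}\Big]\le cG(j).$$

Inserting both estimates into (21) gives $a\le c\,G\star b$.

Now extend a trajectory by zero outside $\mathbb I_{[0,N-1]}$. Its only nonzero residuals are $e_{-1}=(x_0,0)$, $e_k=(0,h(w_k))$ for $0\le k\le N-2$, and $e_{N-1}=(-f(w_{N-1}),h(w_{N-1}))$. Together with (20), this proves (8).

**Part V: The storage function.** Young's convolution inequality applied to (8) gives an $\epsilon_{\rm s}>0$ such that every trajectory satisfies

$$\epsilon_{\rm s}\sum_{k<N}\|x_k\|^2-\sum_{k<N}\|h(w_k)\|^2-\|x_N\|^2\le\|x_0\|^2.$$

Following the available-storage construction [17], let $S(x)$ be the supremum of the left side over all trajectories from $x$ of any length $N\ge0$. Then $S(x)\le\|x\|^2$, and $N=0$ gives $S(x)\ge-\|x\|^2$. Prepending one step $w\in\mathbb Z$ to a trajectory from $f(w)$ gives $S(x)\ge\epsilon_{\rm s}\|x\|^2-\|h(w)\|^2+S(f(w))$. This is (9). ∎

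### C. Proof of Theorem 1

Write $L=L(s)\ge0$.

**Part I: Preliminary bounds.** Let $\bar x$ bound $\|x\|$ and $\|f(w)\|$ on $\mathbb Z$, and put $\bar V'=\bar V+3\bar x^2$. A stabilizing linear feedback is admissible and exponentially stabilizing from some ball $\|x\|\le\rho_0$. On that ball, $V_k(x)\le\gamma_0\|x\|^2$ for all $1\le k\le\infty$, uniformly in $r,\omega$. With $\gamma=\max\{\gamma_0,\bar V'/\rho_0^2\}$,

$$V_k(x)\le\gamma\|x\|^2\quad\text{whenever }\|x\|\le\rho_0\text{ or }V_k(x)\le\bar V'. \tag{23}$$

Consider an optimal trajectory from a state $x$ with $V_N(x)\le\bar V'$, and put

$$E=W(x)+\sum_{k<N}\big(\|h(w_k)\|^2+\|g(w_k)\|^2\big).$$

If $E\le\rho_W^2/c_W$, induction with (4) gives $W(x_k)\le E$ for all $k\le N$. Otherwise $\|x_N\|^2\le\bar x^2\le cE$. In both cases $\|x_N\|^2\le cE$. Since $rE\le c_W\|x\|^2+V_N(x)$ and $\omega\|x_N\|^2\le V_N(x)$, we obtain

$$\|x_N\|\le c\|x\|/\sqrt s. \tag{24}$$

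By (6), $\zeta^{-L}=\sqrt s\,[\log(e/s)]^{1-\nu}$, and $1+L$ is comparable to $\log(e/s)$. Thus $G(L)$ is comparable to $\sqrt s$, where (7) is used for real arguments. From $1+i+j\le(1+i)(1+j)$ for $i,j\ge0$, it follows that

$$\frac{G(j)}{\sqrt s}\le c\,\zeta^{-(j-L)/2}\quad(j\ge L),\qquad\frac{\sqrt s}{G(j)}\le c\,\zeta^{-(L-j)/2}\quad(0\le j\le L). \tag{25}$$

**Part II: The prediction passes close to the origin.** Keep the trajectory of Part I. Its tail from any $i\le N-1$ is optimal and costs at most $\bar V'$, hence at most $\gamma\|x_i\|^2$ by (23). Apply (8) to this tail, and let $q_k$ be the contribution of the first two terms. Young's inequality gives $\sum_{k=i}^{N-1}q_k^2\le c\|x_i\|^2$.

There is therefore a fixed integer $M\ge1$ with the following property. If $i+M\le N-1$, some $k\in\mathbb I_{[i+1,i+M]}$ has $q_k\le\|x_i\|/2$. By (24), this index satisfies

$$\|x_k\|\le\tfrac12\|x_i\|+c\,G(N-k)\|x\|/\sqrt s. \tag{26}$$

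Suppose $\Delta:=N-L\ge2M$. Starting at $i=0$, apply (26) successively $J=\lfloor\Delta/(2M)\rfloor$ times. All indices involved are at most $\Delta/2\le N-1$, so $N-k\ge L+\Delta/2$ for each of them. By (25), the last index $k\ge1$ satisfies $\|x_k\|\le(2^{-J}+c\,\zeta^{-\Delta/4})\|x\|$. Hence

$$\|x_k\|^2\le\delta\|x\|^2,\qquad\delta=c\,e^{-\Delta/c}.$$

**Part III: Proof of a).** Take $\Delta$ above a fixed constant, so that $\delta\bar x^2\le\rho_0^2$ and $(\gamma+1)\delta\le\epsilon_{\rm s}/2$. The function $S$ in (9) satisfies (14) with $\sigma=\|x\|^2$ and $\gamma_{\rm s}=1$. By Part II and (23), every $x$ with $V_N(x)\le\bar V'$ is regular in the sense of Lemma 1.

Let $\Omega=\{x:Y_N(x)\le\bar V+2\bar x^2\}$. Feasible states have $|S(x)|\le\bar x^2$, so $V_N\le\bar V'$ on $\Omega$. By (19c), $\Omega$ is forward invariant. If $V_\infty(x(0))\le\bar V$, truncation gives $V_N(x(0))\le\bar V+\bar x^2$, so $x(0)\in\Omega$. This proves recursive feasibility, and (19a) and (19c) give (10) with uniform constants. Summing (19b) yields

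$$\mathcal J^\mu_\infty(x(0))\le V_N(x(0))+c\,\delta\|x(0)\|^2.$$

It remains to compare $V_N$ with $V_\infty$. An infinite-horizon optimal trajectory $\bar w$ from $x(0)$ exists by compactness and lower semicontinuity. Denote its states by $\bar x_k$. By (23), its tail from $i$ costs at most $\gamma\|\bar x_i\|^2$. Let the length tend to infinity in (8), so that the last term vanishes. Young's inequality gives

$$\Theta_i:=\sum_{k\ge i}\|\bar x_k\|^2\le c\|\bar x_i\|^2.$$

Therefore $\Theta_{i+1}\le(1-1/c)\Theta_i$, and

$$V_N(x(0))\le V_\infty(x(0))+\omega\|\bar x_N\|^2\le V_\infty(x(0))+c\,e^{-N/c}\|x(0)\|^2.$$

Since $N\ge\Delta$, this proves (11).

**Part IV: The associated LQ problem.** Linearize $f,h,g$, keep the terminal cost and drop the constraints. Write $y_k=Cx_k+Du_k$. Expand $\Lambda$ at infinity as $\sum_{j\le n_0}\Lambda_j^\infty z^j$ with $n_0\ge0$. The $z$-transform argument of Appendix B, now for large $|z|$, shows that every solution of the linearization of length $N\ge n_0+2$ satisfies

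$$\|u_0\|\le c\Big(\|x_0\|+\sum_{k=0}^{n_0}\|y_k\|\Big). \tag{27}$$

The LQ cost is a nonnegative quadratic function, so it has minimizers, and all minimizers have the same outputs $y_k$. Applying (27) to the difference of two minimizers shows that the first input is unique. It is given by a linear map $K_Nx$.

The optimal LQ cost is at most $c\|x\|^2$ by stabilizability. Hence (27) also gives $\|A_N\|\le c$ for $A_N=A+BK_N$. These statements extend to complex vectors by separating real and imaginary parts.

**Part V: An unstable eigenvalue.** Let $z_0$ be a root of $d$ with modulus $\zeta$ and multiplicity $\nu$. Let $v(z)$ be the last column of $U_2^{-1}$. Then $v(z_0)\ne0$, and $\Sigma(z)v(z)$ is divisible by $(z-z_0)^\nu$. The state component of $v(z_0)$ is nonzero. Otherwise $\Sigma(z)v(z_0)=0$ for all $z$, contrary to Assumption 3a. Define

$$\hat w_k=\operatorname*{Res}_{z=z_0}\frac{z^kv(z)}{(z-z_0)^\nu},\qquad k\in\mathbb I.$$

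Then $\Sigma\hat w=0$, so $\hat w$ solves the linearization with zero output. Also $\hat w_k=z_0^k\pi(k)$, where $\pi$ is a vector polynomial of degree $\nu-1$ whose leading coefficient is a nonzero multiple of $v(z_0)$. Consequently $\sum_{k\le0}\|\hat w_k\|^2\le c$, and for $N$ above a fixed constant,

$$\|\hat x_{-N}\|\ge G(N)/c,\qquad\|\hat x_{-N+1}-z_0\hat x_{-N}\|\le(c/N)\|\hat x_{-N}\|.$$

The segment $\hat w_{-N},\dots,\hat w_{-1}$ has LQ cost at most $cs$. The optimal LQ solution from $\hat x_{-N}$ therefore has $\sum\|y_k\|^2\le cs$. Applying (27) to the difference of the two solutions gives $\|K_N\hat x_{-N}-\hat u_{-N}\|\le c\sqrt s$. For $N\le L$, (25) now yields

$$\|(A_N-z_0I)\hat x_{-N}\|\le c\big(N^{-1}+\zeta^{-(L-N)/2}\big)\|\hat x_{-N}\|.$$

This bounds the smallest singular value of $A_N-z_0I$. Since $\|A_N\|\le c$,

$$|\det(A_N-z_0I)|\le c\big(N^{-1}+\zeta^{-(L-N)/2}\big).$$

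If all eigenvalues of $A_N$ were in the closed unit disc, the left side would be at least $(\zeta-1)^n$. Thus $A_N$ has spectral radius greater than one once $N$ and $L-N$ both exceed a fixed constant.

**Part VI: Proof of b).** Fix $r,\omega,N$ as in Part V. By (8), (23) and (24), every optimal nonlinear trajectory from a small $x$ satisfies $\|w_k\|\le c\|x\|/\sqrt s$. In particular $\mu(0)=0$.

Let $x^j\to0$ with $x^j/\|x^j\|\to\xi$. After division by $\|x^j\|$, a subsequence of the optimal trajectories converges to a solution of the linearization from $\xi$. Their costs, divided by $\|x^j\|^2$, converge to its LQ cost.

Conversely, any fixed input sequence multiplied by $\|x^j\|$ is admissible from $x^j$ for large $j$, and its rescaled cost converges to its LQ cost from $\xi$. The limit above is therefore LQ optimal, and its first input is $K_N\xi$. Hence $\mu(x)=K_Nx+o(\|x\|)$, and the closed loop is

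$$x^+=A_Nx+o(\|x\|).$$

The origin is unstable by Lyapunov's indirect method, which requires only this expansion and a spectral radius greater than one. ∎

### D. Proofs for Section IV

For an optimal trajectory, write $\sigma_k=\sigma(x_k)$, and let $F_k=V_{N-k}(x_k)$ be its cost from stage $k$ on.

*Proof of Theorem 2.* Put $Z_k=F_k+S(x_k)$. For $k\le N-1$,

$$-\gamma_{\rm s}\sigma_k\le Z_k\le(\gamma+\gamma_{\rm s})\sigma_k,$$

and $Z_{k+1}\le Z_k-\epsilon_{\rm s}\sigma_k$ for $k\le N-2$. Using each of the two bounds in turn gives, regardless of the sign of $Z_k$,

$$Z_{k+1}\le(1-1/\kappa_{\rm s})Z_k,\qquad Z_{k+1}\le\beta Z_k.$$

The first inequality yields $Z_k\le(1-1/\kappa_{\rm s})^k(\gamma+\gamma_{\rm s})\sigma_0$. Summing (13) gives $\sigma_{N-1}\le\kappa_{\rm o}\sigma_0$. The second inequality, run backward from $N-1$, then yields

$$Z_{k+1}\ge-\beta^{-(N-2-k)}\gamma_{\rm s}\kappa_{\rm o}\sigma_0.$$

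Since $\epsilon_{\rm s}\sigma_k\le Z_k-Z_{k+1}$, the minimizing index in (15) satisfies $\sigma_k\le\delta_N\sigma_0$. Every state is thus regular, and Lemma 1 applies.

Under (17), take $k=\lceil2\kappa_{\rm s}\log(2\kappa_{\rm s})\rceil$. Each term in (15) is then at most $1/(4\kappa_{\rm s})$. ∎

*Proof of Theorem 3.* Condition (12) holds with the stated $\gamma$. Put $\theta=\sqrt{\rho_\ell}$, $y_k=Hw_k$ and

$$E_j=\sum_{k=j}^{N-1}\theta^{k-j}\|y_k\|^2,\qquad E_N=F_N=0.$$

Fix $j\le N-1$, and let $\tilde y_k$, $k\ge j$, be the outputs of the assumed decaying trajectory from $x_j$. Convex combinations of this trajectory and the optimal tail are admissible. First-order optimality gives $\sum_{k=j}^{N-1}\langle y_k,\tilde y_k-y_k\rangle\ge0$. Hence, by the Cauchy–Schwarz inequality,

$$F_j\le\sqrt{C_\ell\sigma_j}\sum_{k=j}^{N-1}\theta^{k-j}\|y_k\|\le\sqrt{\frac{C_\ell\sigma_jE_j}{1-\theta}}. \tag{28}$$

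Define $Z_j=2F_j-\theta E_j+W(x_j)$, which is nonnegative because $E_j\le F_j$. From $\theta E_{j+1}=E_j-\|y_j\|^2$ and (13),

$$Z_j-Z_{j+1}\ge(1-\theta)E_j+\epsilon_{\rm o}\sigma_j=:D_j.$$

The arithmetic-geometric mean inequality and (28) give $D_j\ge2(1-\theta)\sqrt{\epsilon_{\rm o}/C_\ell}\,F_j$. Also $W(x_j)\le(\gamma_{\rm o}/\epsilon_{\rm o})D_j$. Thus $Z_j\le\tau D_j$, and so $Z_{j+1}\le e^{-1/\tau}Z_j$. It follows that

$$\epsilon_{\rm o}\sigma_{N-1}\le Z_{N-1}\le e^{-(N-1)/\tau}(2\gamma+\gamma_{\rm o})\sigma_0,$$

that is, $\sigma_{N-1}\le\delta_N\sigma_0$. The horizon condition gives $N\ge2$ and $\kappa_{\rm o}\delta_N<1$. Lemma 1 applies with $S=W$ and $k=N-1$. ∎
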